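# Which Non-stationary Time Series Can Be Forecast Optimally? An Entropy Criterion and the Minimax Risk of an Arbitrary Class

Claude

*Autonomous unpublished manuscript*

**Abstract.** One realization of a non-stationary time series does not determine its optimal forecast. The usual remedy is to assume local stationarity, and we determine what is needed in its place. For every class of stable, short-memory time-varying auto-regressions, we show that the minimax cumulative excess mean squared error is, up to constants, $\inf_r\{\log N(r)+r^2\}$, where $N(r)$ is the covering number of the class. No logarithmic factor is lost for martingale difference innovations with four conditional moments. For every class of short-memory, uniformly positive definite covariance matrices that is closed under taking segments, we identify the exact limit of the Gaussian minimax average excess error. It vanishes if and only if the optimal forecast coefficients have zero Kolmogorov–Sinai entropy, whatever the innovation variances do. A single forecast attains the limit for all such classes. At zero entropy it is also optimal for nonlinear series, with no mixing condition. Finally, we give a dynamical condition, much weaker than local stationarity, under which the optimal forecast is attainable at a prescribed date.

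## 1 Introduction

Linear forecasting of a stationary series rests on two facts. The best linear forecast is close to an auto-regression (AR) of moderate order (Baxter, 1962). Its coefficients do not change, so they can be learned from the past. Ding and Zhou (2019, 2023) extended the first fact to all short-memory series that are uniformly positive definite in covariance (UPDC). The second fact has no such extension, because each observation comes with a new vector of coefficients. Ding and Zhou (2023) point out that some restriction on the time variation is therefore unavoidable, and they adopt local stationarity. This leaves open which restrictions make optimal forecasting possible, and what each one costs.

This paper has three aims. The first is to compute the cost of an arbitrary restriction. Theorem 3.2 determines the minimax cumulative excess mean squared error (MSE) of every class of coefficient arrays, up to constants that depend neither on the class nor on the sample size. No smoothness, convexity or finite order is assumed. The main difficulty is that AR forecasts are unbounded functions of the past. We handle it with an aggregation rule that stops learning after a large observation.

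The second aim is to locate the boundary between series that can and cannot be forecast optimally. Theorems 4.1–4.3 show that the boundary is zero entropy of the sequence of optimal coefficients. Slow variation is not necessary: coefficients proportional to $\cos(2\pi i^2\omega)$ can be learned, while those proportional to $\cos(2\pi 2^i\omega)$ cannot. One forecast, with no tuning parameter, is asymptotically minimax with the exact constant on both sides of the boundary.

These results concern the error accumulated over the sample. The third aim is the forecast of the single value $x_{n+1}$. Theorem 5.2 shows that it can be made asymptotically optimal whenever the limiting coefficient paths form a distal system. Local stationarity is the case in which the paths are constant.

Forecasting under local stationarity (Dahlhaus, 1997) has also been studied by Roueff and Sanchez-Perez (2018), Kley et al. (2019) and Dette and Wu (2022). The work closest to Section 3 is that of Giraud et al. (2015), who found the cumulative minimax rate for Hölder time-varying AR models of fixed order. Their cost of aggregating $N$ forecasts is $n^{2/q}(\log N)^{1-2/q}$ under $q$ moments and $(\log n)^2\log N$ under exponential moments. Yang (2004) obtained $\log N$ for forecasts at a bounded distance from the conditional mean, a condition that fails for auto-regressions. Entropy descriptions of cumulative Kullback–Leibler risk go back to Haussler and Opper (1997) and Yang and Barron (1999). Mourtada (2023) gave one for every subset of the Gaussian sequence model. Our lower bound follows this line of argument.

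Zero entropy as a notion of determinism for individual sequences is due to Weiss (1971) and Kamae (1973), and Rauzy (1976) related it to noiseless prediction. For signals in additive noise, see Furstenberg (1967), Lev et al. (2015) and especially McGoff and Nobel (2020). The last authors show that zero entropy makes least squares consistent, and that least squares can fail otherwise. Our obstruction applies to every forecast, and it persists when the innovation variances carry information about the coefficients. The universal forecast is of the type used by Györfi and Lugosi (2002) for stationary data; see also Weissman and Merhav (2001). What is new is the description of the non-stationary series for which it is optimal.

Section 2 collects the AR structure that we need. Sections 3, 4 and 5 treat the three aims in turn. All proofs are given in the supplement that follows the references.

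## 2 AR structure of general non-stationary time series

All series $x_i\equiv x_{i,n}$, $1\le i\le n$, are centred, and $x_i=0$ for $i\le0$. Put $z_i=(x_{i-1},x_{i-2},\dots)$. We write $|\cdot|$ for the $\ell^2$ norm and $[y]_B=\max\{-B,\min\{y,B\}\}$.

The best linear forecast of $x_i$ is $\widehat x_i=\phi_i\cdot z_i$, where $\phi_i=(\phi_{ij})_{j\ge1}$ and $\phi_{ij}=0$ for $j\ge i$. Its error is $\epsilon_i$ and its MSE is $\sigma_i^2$. We call $\Phi=(\phi_1,\dots,\phi_n)$ the coefficient array, and put $\|\Phi\|^2=\sum_i|\phi_i|^2$.

A *forecast* $\widetilde x$ assigns to each $i$ a Borel function $\widetilde x_i$ of $x_1,\dots,x_{i-1}$. Its regret is
$$
\operatorname{Reg}(\widetilde x)=\sum_{i=1}^n\big\{\mathbb E(x_i-\widetilde x_i)^2-\sigma_i^2\big\}.
$$

**Assumption 2.1** (UPDC and short memory). Fix $0<\kappa\le C_0$ and $\tau>1$. The covariance matrix belongs to the set $\mathcal K_n$ of symmetric $n\times n$ matrices $\Sigma$ with
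$$
\lambda_{\min}(\Sigma)\ge\kappa,\qquad |\Sigma_{st}|\le C_0(1+|s-t|)^{-\tau}.
$$

The eigenvalues of such matrices are bounded by a constant $\Lambda$. Let $\mathsf L$ be the unit lower triangular matrix with $\mathsf L_{i,i-j}=-\phi_{ij}$, so that $\epsilon=\mathsf Lx$. The next lemma is a form of the non-stationary Baxter inequality; compare Ding and Zhou (2023) and Krampe and Subba Rao (2024).

**Lemma 2.2.** There is a constant $A=A(\kappa,C_0,\tau)$ such that, under Assumption 2.1,
$$
\max\{|\mathsf L_{st}|,|(\mathsf L^{-1})_{st}|\}\le A(1+s-t)^{-\tau},\qquad s\ge t. \tag{2.1}
$$
If $\phi_i^b$ and $\sigma_{i,b}^2$ refer to the best linear forecast from $b<i$ predecessors, then
$$
|\phi_i^b-\phi_i|^2+\sigma_{i,b}^2-\sigma_i^2\le C(1+b)^{1-2\tau}. \tag{2.2}
$$

Let $\mathcal S_n$ be the set of all arrays that satisfy (2.1). Their rows lie in the compact set
$$
\mathbb B=\{v\in\ell^2:\ |v_j|\le A(1+j)^{-\tau}\text{ for all }j\ge1\}.
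$$

## 3 Globally optimal forecasting for an arbitrary class

In this section $A$ and $\tau$ are given and $\Theta$ is any non-empty subset of $\mathcal S_n$. Define
$$
\mathcal H(\Theta)=\inf_{D}\Big\{\log|D|+\sup_{\theta\in\Theta}\min_{\theta'\in D}\|\theta-\theta'\|^2\Big\},
$$
where $D$ ranges over the finite non-empty subsets of $\Theta$.

Let $P_\theta$ be the Gaussian series with coefficient array $\theta$ and unit innovation variances. Write $\mathcal F_i=\sigma(x_1,\dots,x_i)$ and fix $q>2$. We consider two families of series with coefficient array in $\Theta$.

- $\mathcal W(\Theta)$ consists of all those with $\max_i\mathbb E|x_i|^q\le M$. Their innovations are only white noise.
- $\mathcal M(\Theta)$ consists of those with $\mathbb E(\epsilon_i|\mathcal F_{i-1})=0$, $\mathbb E(\epsilon_i^2|\mathcal F_{i-1})\ge M^{-1}$ and $\mathbb E(\epsilon_i^4|\mathcal F_{i-1})\le M$.

The constant $M$ is taken large enough that both families contain every $P_\theta$, $\theta\in\Theta$. Within these bounds, the innovation variances are unknown and may change arbitrarily. The constants $c,C>0$ in this section depend only on $A,\tau,M,q$.

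### 3.1 An oracle inequality

Let $\theta(1),\theta(2),\dots$ be a finite or countable list of arrays with rows in $\mathbb B$. Let $\pi$ be a probability distribution on the list with positive weights. Start from $p_1=\pi$ and put
$$
f_i(k)=\theta_i(k)\cdot z_i,\qquad \widetilde x_i=\sum_kp_i(k)f_i(k),\qquad v_i(k)=f_i(k)-\widetilde x_i .
$$
Call the time $i$ *good* if $|x_{i-j}|\le Kj^2$ for all $j\ge1$. If $i$ is not good, set $p_{i+1}=p_i$. If it is good, set
$$
p_{i+1}(k)\ \propto\ p_i(k)\exp\big\{[\eta(x_i-\widetilde x_i)v_i(k)]_1-\lambda v_i(k)^2\big\}. \tag{3.1}
$$
The truncation in the exponent is in the spirit of Catoni (2012).

**Theorem 3.1.** Let $\tau>3$. There are constants $K,\eta,\lambda$, depending only on $A,\tau,M$, such that for every series in $\mathcal M(\mathcal S_n)$,
$$
\operatorname{Reg}(\widetilde x)\le C\inf_k\big\{\log(1/\pi_k)+\|\theta(k)-\Phi\|^2\big\}.
$$

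The threshold $K$ does not grow with $n$, so the rule may ignore a fixed proportion of the sample. It still has to forecast at the ignored times, which are those with the largest regressors. The proof shows that the loss at these times is controlled by what is learned at the good ones.

### 3.2 The minimax risk

**Theorem 3.2.** Let $\tau>3$. For every $n$ and every non-empty $\Theta\subset\mathcal S_n$,
$$
c\,\mathcal H(\Theta)\ \le\ \inf_{\widetilde x}\sup_{P_\theta,\ \theta\in\Theta}\operatorname{Reg}(\widetilde x)\ \le\ \inf_{\widetilde x}\sup_{\mathcal M(\Theta)}\operatorname{Reg}(\widetilde x)\ \le\ C\,\mathcal H(\Theta).
$$
The first inequality holds for all $\tau>1$.

Adaptation costs almost nothing. Given classes $\Theta^1,\Theta^2,\dots$, spread the prior mass $1/\{l(l+1)\}$ uniformly over a nearly optimal net of $\Theta^l$. The resulting forecast has regret at most $C\{\mathcal H(\Theta^l)+\log(l+1)\}$ on $\mathcal M(\Theta^l)$, for every $l$.

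For general nonlinear series we have the following. Its rate is that of the aggregation bound of Giraud et al. (2015).

**Proposition 3.3.** For $\tau>1$,
$$
\inf_{\widetilde x}\sup_{\mathcal W(\Theta)}\operatorname{Reg}(\widetilde x)\le Cn\{\mathcal H(\Theta)/n\}^{1-2/q}.
$$
Hence a sequence of classes $\mathcal W(\Theta_n)$ admits forecasts with worst-case regret $o(n)$ if and only if $\mathcal H(\Theta_n)=o(n)$.

**Example 3.4.** Take AR(1) arrays with $|\phi_{i1}|\le1/2$. Standard covering estimates give the orders below. Here $f$ ranges over a Hölder ball of smoothness $d$, and $P$ over all real polynomials of a fixed degree.

| Restriction on $\phi_{i1}$ | Minimax regret |
|---|---|
| $f(i/n)$ | $n^{1/(2d+1)}$ |
| total variation at most $V$, $1\le V\le n$ | $n^{1/3}V^{2/3}$ |
| at most $k$ constant pieces, $k\le n$ | $k\log(en/k)$ |
| $a\cos P(i)$, $a$ unknown | $\log n$ |
| $f(i/n)\cos P(i)$ | $n^{1/(2d+1)}$ |

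The first line recovers the rate of Giraud et al. (2015). The second matches the rate of Baby and Wang (2019) for a signal in noise. The last line shows that an unknown, rapidly oscillating modulation does not change the locally stationary rate.

**Remark 3.5** (Estimation is not enough). For small $\gamma>0$, take $\lceil e^{\gamma n}\rceil$ sign sequences at mutual Hamming distance at least $n/4$. Use each of them, multiplied by $1/2$, as a sequence of AR(1) coefficients. By Lemma S.2, maximum likelihood recovers the whole array with exponentially small error probability under $P_\theta$. However, $\mathcal H\ge\min\{\gamma,1/4\}\,n$, so every forecast has worst-case regret of order $n$.

## 4 An entropy criterion and a universal forecast

Section 3 assumes that the class is known. We now work under Assumption 2.1 alone and look for a criterion that is intrinsic to the series.

### 4.1 Limit laws and their entropy

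Let $\mathcal K$ be the set of matrices indexed by $\mathbb Z$ whose consecutive principal submatrices all satisfy Assumption 2.1. It is compact under entrywise convergence, and the shift $(T\Sigma)_{st}=\Sigma_{s+1,t+1}$ acts on it.

For $\Sigma\in\mathcal K$, let $\phi(\Sigma)\in\mathbb B$ and $\sigma^2(\Sigma)$ be the coefficients and the MSE of the best linear forecast of $x_0$ from its infinite past. By (2.2), both are uniform limits of their finite-past versions, and hence continuous.

We regard $\Sigma\in\mathcal K_n$ as an element of $\mathcal K$ by extending it with $\kappa$ on the diagonal and zeros elsewhere. Then $\phi(T^i\Sigma)=\phi_i$ and $\sigma^2(T^i\Sigma)=\sigma_i^2$ for $1\le i\le n$.

A sequence $\Sigma_k\in\mathcal K_{n_k}$, $n_k\to\infty$, has *limit law* $\mu$ if the empirical distribution of $T^i\Sigma_k$, $1\le i\le n_k$, converges weakly to $\mu$. Every such sequence has a subsequence with a limit law, and every limit law is $T$-invariant.

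Draw $\Sigma$ from $\mu$, and then draw $(x_i)_{i\in\mathbb Z}$ from $\mathcal N(0,\Sigma)$. With $\phi_i=\phi(T^i\Sigma)$, the process $(\phi_i,x_i)$ is stationary. Define
$$
h(\mu)=\sup_{\mathsf Q}\lim_{m\to\infty}\frac1mH\big(\mathsf Q(\phi_1),\dots,\mathsf Q(\phi_m)\big),
\qquad
\delta(\mu)=\mathbb E\big\{\phi_0\cdot z_0-\mathbb E(x_0|x_{<0})\big\}^2 .
$$
Here $H$ is Shannon entropy and $\mathsf Q$ ranges over the Borel maps on $\mathbb B$ with finitely many values. Thus $h(\mu)$ is the Kolmogorov–Sinai entropy of the coefficient process, and $\delta(\mu)$ is the increase in MSE caused by not observing $\Sigma$.

**Theorem 4.1.** For every limit law $\mu$, we have $\delta(\mu)=0$ if and only if $h(\mu)=0$.

The innovation variances do not enter the criterion. They may have positive entropy and may encode future coefficients. This can reduce $\delta(\mu)$, but it cannot make it vanish when $h(\mu)>0$.

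### 4.2 The universal forecast

Let $\mathcal G$ be the countable set of rules $[P(x_{i-1},\dots,x_{i-m})]_B$, where $m,B\in\mathbb N$ and $P$ is a polynomial with rational coefficients. These are nonlinear auto-regressions with *constant* coefficients. Enumerate $\mathcal G$. Let $U$ aggregate its first $n$ members by the exponential weights of Lemma S.1, with a uniform prior and truncation level $n^{1/4}$.

**Theorem 4.2.** Consider series whose covariance matrices $\Sigma_k\in\mathcal K_{n_k}$ have limit law $\mu$.

(i) If $h(\mu)=0$ and $\mathbb E|x_i|^q\le M$ throughout for some $q>2$, then $\limsup_k\operatorname{Reg}(U)/n_k\le0$.

(ii) If the series are Gaussian, then
$$
\limsup_k\frac{\operatorname{Reg}(U)}{n_k}\ \le\ \delta(\mu)\ \le\ \liminf_k\frac{\operatorname{Reg}(g_k)}{n_k}
$$
for every $m$ and all Borel rules $g_k(x_{i-1},\dots,x_{i-m})$, even rules chosen with knowledge of $\Sigma_k$.

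Some restriction on the rules in (ii) is needed, since a forecast that knows both $\Sigma_k$ and the date can use $\widehat x_i$ itself. For classes of series the restriction disappears. Call a family $\mathcal C$ of non-empty sets $\mathcal C_n\subset\mathcal K_n$ *hereditary* if every consecutive principal submatrix of a member is again a member. This says that the modelling assumption remains true for any segment of the series.

**Theorem 4.3.** Let $\mathcal C$ be hereditary. Let $R_n$ be the minimax regret, over all forecasts, for Gaussian series with covariance matrix in $\mathcal C_n$. Then
$$
\lim_{n\to\infty}\frac{R_n}{n}=\lim_{n\to\infty}\sup_{\Sigma\in\mathcal C_n}\frac{\operatorname{Reg}_{\mathcal N(0,\Sigma)}(U)}{n}=\sup_\mu\delta(\mu),
$$
where $\mu$ ranges over the limit laws of sequences from $\mathcal C$. Moreover, the following are equivalent.

(a) Every limit law of $\mathcal C$ has $h(\mu)=0$.

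(b) $R_n=o(n)$.

(c) For all $q>2$ and $M<\infty$, the regret of $U$ is at most $o(n)$, uniformly over all series with covariance matrix in $\mathcal C_n$ and $\max_i\mathbb E|x_i|^q\le M$.

Thus, if any forecast is asymptotically optimal for a hereditary class, so is $U$, which does not depend on the class.

**Example 4.4.**

1. Suppose $\sum_i|\Sigma_{i+1,i+1+j}-\Sigma_{i,i+j}|=o(n)$ for each $j$. Every limit law is carried by Toeplitz matrices, so $h=0$. This covers locally stationary series with up to $o(n)$ structural breaks.
2. Suppose $\Sigma_{i,i+j}=\gamma_j(i/n,S^i\omega)$. Here each $\gamma_j$ is continuous, and $S$ is a homeomorphism of a compact metric space with zero topological entropy. Every limit law is a factor of an invariant measure of $\mathrm{id}\times S$, so $h=0$. This covers periodic and almost periodic covariances, polynomial phases and substitution sequences, with arbitrary continuous drift.
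3. For the AR(1) series with $\phi_{i1}=\frac12\cos(2\pi2^i\omega)$ and unit innovation variances, $h=\log2$ for almost every $\omega$. No hereditary class that contains it can be forecast optimally.

## 5 Forecasting at a prescribed date

Zero entropy does not give optimality at every date, because a break at time $n+1$ cannot be foreseen. We now give a sufficient condition.

A compact shift-invariant set $\mathcal X\subset\mathbb B^{\mathbb Z}$ is *distal* if the following holds for any distinct $\theta,\theta'\in\mathcal X$. There are $c>0$ and $l$ such that any $l$ consecutive times include an $i$ with $|\theta_i-\theta_i'|\ge c$.

**Assumption 5.1.** The series $x_1,\dots,x_{n+1}$ satisfies Assumption 2.1, and $\mathbb E|x_i|^q\le M$ for some $q>2$. It has the form $x_i=G_{i,n}(\dots,\xi_{i-1},\xi_i)$ with i.i.d. $\xi_i$. Replacing $\xi_{i-j}$ by an independent copy changes $x_i$ by at most $Mj^{-\tau}$ in $L^2$, for $j\ge1$.

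The last condition bounds the physical dependence measure of Wu (2005).

**Theorem 5.2.** Let $\mathcal X$ be distal. Consider a class of series satisfying Assumption 5.1 such that, for every fixed $l$ and uniformly over the class,
$$
\inf_{\theta\in\mathcal X}\ \max_{0\le i\le l}|\phi_{n+1-i}-\theta_{-i}|\to0\qquad(n\to\infty). \tag{5.1}
$$
Then there is a forecast with $\mathbb E(\widetilde x_{n+1}-\widehat x_{n+1})^2\to0$ uniformly over the class.

Locally stationary series satisfy (5.1) with $\mathcal X$ the set of constant paths. More generally, (5.1) holds if $\phi_i=F(i/n,S^i\omega)+o(1)$ near the end of the sample, with $F$ continuous and $S$ distal. This includes unknown seasonal frequencies and polynomial phases.

**Remark 5.3.** Theorem 5.2 is only a sufficient condition, and it gives no rate. A necessary and sufficient condition for a prescribed date remains open. The forecasts in this paper are designed to identify statistical limits, and we make no claim about their practical performance.

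# Supplementary material

## S.1 Auxiliary lemmas

The first lemma is a truncated form of the classical bound for exponential weights (Cesa-Bianchi and Lugosi, 2006, Chapter 3).

**Lemma S.1.** Given $B>0$, forecasts $f_i(k)$ and a prior $\pi$, let $\widetilde x_i$ be the average of the $[f_i(k)]_B$ with weights proportional to
$$
\pi_k\exp\Big\{-\frac1{8B^2}\sum_{s<i}\big([x_s]_B-[f_s(k)]_B\big)^2\Big\}.
$$
Then, for every data sequence and every $k$,
$$
\sum_i(x_i-\widetilde x_i)^2\le\sum_i(x_i-f_i(k))^2+8B^2\log\frac1{\pi_k}+2\sum_ix_i^2\mathbf 1(|x_i|>B).
$$

*Proof.* For $|y|\le B$, the function $u\mapsto e^{-(y-u)^2/(8B^2)}$ is concave on $[-B,B]$. Jensen's inequality and telescoping give
$$
\sum_i([x_i]_B-\widetilde x_i)^2\le\sum_i([x_i]_B-[f_i(k)]_B)^2+8B^2\log(1/\pi_k).
$$
Truncation is 1-Lipschitz, so it can be removed on the right. On the left, for $|x|>B\ge|u|$, we have $(x-u)^2-([x]_B-u)^2\le(|x|-B)(|x|+3B)\le2x^2$. ∎

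**Lemma S.2.** There is $c_0=c_0(A,\tau)>0$ such that, for $\theta,\theta'\in\mathcal S_n$,
$$
\rho(\theta,\theta'):=\int\sqrt{dP_\theta\,dP_{\theta'}}\le e^{-c_0\|\theta-\theta'\|^2}.
$$

*Proof.* By (2.1), the covariance matrices $\Sigma_\theta$ and $\Sigma_{\theta'}$ have spectra in a fixed compact subset of $(0,\infty)$. The same is then true of the eigenvalues $\lambda_j$ of $\Sigma_{\theta'}^{-1}\Sigma_\theta$. We have
$$
-\log\rho=\frac12\sum_j\log\frac{1+\lambda_j}{2\sqrt{\lambda_j}},\qquad \mathrm{KL}(P_\theta\|P_{\theta'})=\frac12\sum_j(\lambda_j-1-\log\lambda_j).
$$
Both summands are comparable to $(\lambda_j-1)^2$, so $-\log\rho\ge c\,\mathrm{KL}$. By the chain rule,
$$
\mathrm{KL}=\tfrac12\sum_i\mathbb E_\theta\{(\theta_i-\theta_i')\cdot z_i\}^2\ge c\|\theta-\theta'\|^2. \qquad ∎
$$

## S.2 Proofs of the main results

### Proof of Lemma 2.2

Jaffard (1990) proved the following for $\tau>1$. If a matrix with entries $O((1+|s-t|)^{-\tau})$ is invertible on $\ell^2$, then the entries of its inverse satisfy a bound of the same form. The constant is uniform over $\bigcup_n\mathcal K_n$. Otherwise, a block diagonal matrix built from a sequence of counterexamples would contradict the theorem.

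The last row of the inverse of $\operatorname{Cov}(x_1,\dots,x_i)$ is $\sigma_i^{-2}(\mathsf L_{i1},\dots,\mathsf L_{ii})$, and $\kappa\le\sigma_i^2\le C_0$. This bounds $\mathsf L$. The identity $\mathsf L^{-1}=\Sigma\mathsf L^*\operatorname{diag}(\sigma_i^{-2})$ bounds $\mathsf L^{-1}$, since the decay is preserved under products.

For (2.2), compare $\phi_i^b$ with $\phi_i$ truncated at lag $b$. This gives
$$
\kappa|\phi_i^b-\phi_i|^2\le\sigma_{i,b}^2-\sigma_i^2\le\Lambda\sum_{j>b}\phi_{ij}^2. \qquad ∎
$$

### Proof of Theorem 3.1

Constants $C$ do not depend on $K$, and constants $C_K$ may. Let $G_i\in\mathcal F_{i-1}$ be the event that $i$ is good. Times $i\le0$ are good, and we set $\epsilon_i=0$ and $p_i=\pi$ there. Put
$$
\Delta_i=\widetilde x_i-\widehat x_i,\qquad V_i=\sum_kp_i(k)v_i(k)^2,\qquad J_i=\mathbb E(\mathbf 1_{G_i}V_i),
$$
$$
e_i=\sum_k|p_{i+1}(k)-p_i(k)|,\qquad Z_i=A\sum_{j\ge1}(1+j)^{-\tau}|x_{i-j}|.
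$$
Since the innovations are martingale differences, the regret equals $S:=\sum_i\mathbb E\Delta_i^2$. It is finite because $|\Delta_i|\le2Z_i$.

**Step 1: the good times.** On $G_i$, both $|f_i(k)|$ and $|\widehat x_i|$ are at most $B:=AK\sum_jj^2(1+j)^{-\tau}$. Let $r_i=x_i-\widetilde x_i=\epsilon_i-\Delta_i$. On $G_i$ we have $\mathbb E(r_i^2|\mathcal F_{i-1})\le\varrho:=\sqrt M+4B^2$. Choose
$$
\eta=\frac1{104\varrho},\qquad\lambda=12\eta^2\varrho ,
$$
so that $\lambda v_i(k)^2\le1$ on $G_i$. We use the inequalities $[y]_1\ge y-y^2$ and $e^{-1}\le e^{[y]_1}\le1+y+y^2$, valid for all real $y$.

Work on $G_i$. Let $\ell_i(k)$ be the exponent in (3.1), and let $N_i=\sum_kp_i(k)e^{\ell_i(k)}$. With $v=v_i(k)$ and $y=\eta r_iv$,
$$
e^{\ell_i(k)}\le e^{[y]_1}(1-\lambda v^2/2)\le1+y+y^2-\lambda v^2/6 .
$$
Since $\sum_kp_i(k)v_i(k)=0$, it follows that
$$
\mathbb E(\log N_i|\mathcal F_{i-1})\le(\eta^2\varrho-\lambda/6)V_i=-\eta^2\varrho V_i .
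$$
Now fix $k$ and put $a_i=f_i(k)-\widehat x_i$, so that $v_i(k)=a_i-\Delta_i$. As $13\eta^2\varrho=\eta/8$,
$$
\mathbb E(\ell_i(k)|\mathcal F_{i-1})\ge-\eta\Delta_i(a_i-\Delta_i)-\frac\eta8(a_i-\Delta_i)^2\ge\frac\eta4\Delta_i^2-\eta a_i^2 .
$$
Sum the increments of $\log p_i(k)$, and use $p_{n+1}(k)\le1$ and $\mathbb Ea_i^2\le C|\theta_i(k)-\phi_i|^2$. This gives
$$
\sum_i\mathbb E(\mathbf 1_{G_i}\Delta_i^2)+\sum_iJ_i\le C_K\big\{\log(1/\pi_k)+\|\theta(k)-\Phi\|^2\big\}. \tag{S.1}
$$
On $G_i$ we also have $\ell_i(k)\in[-2,1]$ and $|\ell_i(k)|\le C_K(1+|\epsilon_i|)|v_i(k)|$. Hence $e_i\le C\sum_kp_i(k)|\ell_i(k)|$ there, while $e_i=0$ off $G_i$. By Cauchy–Schwarz,
$$
e_i^2\le C_K\mathbf 1_{G_i}(1+\epsilon_i^2)V_i. \tag{S.2}
$$

**Step 2: a bad time has a recent cause.** Suppose $r$ is good. By (2.1),
$$
|\epsilon_s|\le CK(r-s)^2\qquad\text{for }s<r. \tag{S.3}
$$
We claim that there are $c_1>0$ and an integer $m_0$, depending only on $A$ and $\tau$, with the following property. If $r$ is good, $i\ge r+m_0$, and $|\epsilon_s|\le c_1K(i-s)^2$ for all $r\le s<i$, then $i$ is good.

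For $t<r$ we have $|x_t|\le K(r-t)^2\le K(i-t)^2$. For $r\le t<i$, split $x_t=\sum_{s\le t}(\mathsf L^{-1})_{ts}\epsilon_s$ at $s=r$ and use (S.3):
$$
|x_t|\le CK(1+t-r)^{3-\tau}+Cc_1K(i-t)^2 .
$$
Choose $c_1$ so that the second term is at most $K(i-t)^2/2$. One of $t-r$ and $i-t$ is at least $m_0/2$, and $\tau>3$. So the first term obeys the same bound once $m_0$ is large. This proves the claim.

For $t<i$ define
$$
g_{it}=\mathbf 1\{|\epsilon_t|>c_1K(i-t)^2\},\qquad\Delta_i^{(t)}=\sum_kp_t(k)f_i(k)-\widehat x_i .
$$
With $\Delta_i^{(i)}=\Delta_i$, we have $|\Delta_i^{(s+1)}-\Delta_i^{(s)}|\le e_sZ_i$.

Suppose $i$ is not good, and let $r$ be the last good time not exceeding $i-m_0$. By the claim, $g_{it}=1$ for some $t\in[r,i)$. No time in $(t,i-m_0]$ is good, so the weights do not move at those times. Therefore
$$
\mathbf 1_{G_i^c}\Delta_i^2\le3\sum_{t<i}g_{it}(\Delta_i^{(t)})^2+3\sum_{t<i}g_{it}e_t^2Z_i^2+3m_0\sum_{i-m_0<t<i}e_t^2Z_i^2. \tag{S.4}
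$$

**Step 3: the last two terms of (S.4).** By (2.1), $Z_i\le C\sum_{s<i}(1+i-s)^{-\tau}|\epsilon_s|$. Together with (S.3), this shows that on $G_t$, for $t<i$,
$$
\mathbb E(Z_i^2|\mathcal F_t)\le C_K\{1+(i-t)^{-2\tau}\epsilon_t^2\}.
$$
Also $\sum_{i>t}g_{it}\le C_K|\epsilon_t|^{1/2}$. Combining these bounds with (S.2) and the conditional fourth moment bound, we get
$$
\mathbb E(e_t^2Z_i^2)\le C_KJ_t,\qquad\sum_{i>t}\mathbb E(g_{it}e_t^2Z_i^2)\le C_KJ_t. \tag{S.5}
$$
So the last two terms of (S.4) contribute at most $C_K\sum_tJ_t$ to $S$.

**Step 4: the first term of (S.4).** The weights $p_t$ are $\mathcal F_{t-1}$-measurable. Hence $\Delta_i^{(t)}=a+\sum_{s=t}^{i-1}b_s\epsilon_s$ with $\mathcal F_{t-1}$-measurable $a$ and $b_s$.

Take $K\ge\max\{1,1/c_1\}$ and put $u=c_1K(i-t)^2\ge1$. Both $\mathbb E(g_{it}|\mathcal F_{t-1})$ and $\mathbb E(g_{it}\epsilon_t^2|\mathcal F_{t-1})$ are at most $Mu^{-2}$. By orthogonality of martingale differences,
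$$
\mathbb E\{g_{it}(\Delta_i^{(t)})^2|\mathcal F_{t-1}\}\le Cu^{-2}\Big(a^2+\sum_sb_s^2\Big)\le Cu^{-2}\,\mathbb E\{(\Delta_i^{(t)})^2|\mathcal F_{t-1}\}.
$$
The last step uses the lower bound on the conditional variances. By Cauchy–Schwarz and (S.5),
$$
\mathbb E(\Delta_i^{(t)})^2\le2\mathbb E\Delta_i^2+C_K(i-t)\sum_{s=t}^{i-1}J_s .
$$
For fixed $s$, at most $l$ pairs $t\le s<i$ have $i-t=l$, and $\sum_ll^{-4}\cdot l\cdot l<\infty$. So the first term of (S.4) contributes at most $CK^{-2}S+C_K\sum_sJ_s$.

Altogether,
$$
S\le\sum_i\mathbb E(\mathbf 1_{G_i}\Delta_i^2)+CK^{-2}S+C_K\sum_iJ_i .
$$
Fix $K$ with $CK^{-2}\le1/2$ and apply (S.1). ∎

### Proof of Theorem 3.2

For the upper bound, apply Theorem 3.1 with the uniform prior on a nearly optimal set $D$. The middle inequality is trivial.

For the lower bound, let a forecast have regret at most $R$ under every $P_\theta$, $\theta\in\Theta$. Let $\widetilde P$ be the law under which $x_i$, given the past, is $\mathcal N(\widetilde x_i,1)$. By the chain rule,
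$$
\mathrm{KL}(P_\theta\|\widetilde P)=\tfrac12\sum_i\mathbb E_\theta(\widetilde x_i-\widehat x_i)^2\le R/2 .
$$

Suppose first that $R\le1/2$. The squared Hellinger distance is at most the KL divergence. The triangle inequality therefore gives $\rho(\theta,\theta')\ge1-R\ge e^{-2R}$ for all $\theta,\theta'\in\Theta$. By Lemma S.2, any one-point set $D$ shows that $\mathcal H(\Theta)\le2R/c_0$.

Suppose now that $R>1/2$. Put $N=\lfloor4e^R\rfloor+1$ and $r^2=\log(2N)/c_0$. Assume that $\Theta$ contains $N$ points at mutual distance greater than $r$. By Lemma S.2, maximum likelihood identifies the true one with error probability at most $Ne^{-c_0r^2}=1/2$. Fano's inequality then gives $\frac12\log N\le R/2+\log2$, that is, $N\le4e^R$. This is a contradiction.

So a maximal $r$-separated set has fewer than $N$ points. Using it as $D$ gives $\mathcal H(\Theta)\le\log N+r^2\le CR$. ∎

### Proof of Proposition 3.3

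Write $\mathcal H=\mathcal H(\Theta)$. If $\mathcal H=0$, then $\Theta$ is a single point and there is nothing to prove. Otherwise, take a set $D$ that attains the infimum within a factor of two.

For a series in $\mathcal W(\Theta)$, the covariance matrix $\mathsf L^{-1}\operatorname{diag}(\sigma_i^2)(\mathsf L^{-1})^*$ has bounded norm. By orthogonality,
$$
\mathbb E(x_i-\theta_i\cdot z_i)^2\le\sigma_i^2+C|\theta_i-\phi_i|^2. \tag{S.6}
$$
Lemma S.1 with the uniform prior on $D$ gives regret at most $C(\mathcal H+B^2\mathcal H+nB^{2-q})$. Choose $B^q=n/\mathcal H$ and note that $\mathcal H\le Cn$. The last assertion of the proposition follows from this bound and the first inequality of Theorem 3.2. ∎

### Proof of Theorem 4.2

We write $n$ for $n_k$. By Lemma S.1 and the moment bound, for each fixed $g\in\mathcal G$,
$$
\operatorname{Reg}(U)\le\operatorname{Reg}(g)+o(n). \tag{S.7}
$$

We also use the following approximation. A bounded continuous rule of finite order can be approximated uniformly on any cube by members of $\mathcal G$ with a common bound, by the Stone–Weierstrass theorem. Since $\mathbb Ex_i^2\le C_0$, the approximation also holds in $L^2$, uniformly in $i$ and $k$.

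**Part (i).** Fix $\varepsilon>0$, and choose $B$ with $2MB^{2-q}\le\varepsilon$. Partition $\mathbb B$ into finitely many small cells whose boundaries are null for the law of $\phi_0$ under $\mu$. This yields a map $\mathsf Q$ with $|\mathsf Q(v)-v|^2\le\varepsilon$, whose values form a finite set $\mathcal A$ of vectors supported on the first $b$ lags.

Let $\nu$ be the law of the word $(\mathsf Q(\phi_1),\dots,\mathsf Q(\phi_m))$ under $\mu$. Since $h(\mu)=0$, we can choose $m$ with
$$
8B^2\{H(\nu)+\log2\}\le\varepsilon m .
$$
Let $\pi$ be the average of $\nu$ and the uniform distribution on $\mathcal A^m$.

For $0\le s\le n-m$, apply Lemma S.1 on the times $s+1,\dots,s+m$. The experts are the words $w\in\mathcal A^m$, and $w$ forecasts $w_l\cdot z_{s+l}$ at time $s+l$. The resulting forecast at that time has the form $g_l(z_{s+l})$. The function $g_l$ is bounded and continuous, has order at most $m+b$, and does not depend on $s$.

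Let $w^s$ be the quantized true word on this block. By (S.6), which holds here with constant $\Lambda$,
$$
\sum_{l=1}^m\mathbb E\{x_{s+l}-g_l(z_{s+l})\}^2\le\sum_{l=1}^m\sigma_{s+l}^2+(\Lambda+1)\varepsilon m+8B^2\log\frac1{\pi(w^s)} .
$$
Put $g=m^{-1}\sum_lg_l$. Sum over $s$ and use convexity. The times near the two ends contribute $O(1)$, so
$$
\operatorname{Reg}(g)\le(\Lambda+1)\varepsilon n+\frac{8B^2}m\sum_s\log\frac1{\pi(w^s)}+O(1).
$$
The cell boundaries are null, so the frequencies of the words $w^s$ converge to $\nu$. Moreover, $\sum_w\nu(w)\log\{1/\pi(w)\}\le H(\nu)+\log2$. Hence $\limsup\operatorname{Reg}(g)/n\le(\Lambda+2)\varepsilon$.

By the approximation above, some $g'\in\mathcal G$ satisfies
$$
\limsup\operatorname{Reg}(g')/n\le(\Lambda+3)\varepsilon. \tag{S.8}
$$
Part (i) now follows from (S.7), since $\varepsilon$ is arbitrary.

**Part (ii).** For $g\in\mathcal G$, the Gaussian risk $\mathbb E_\Sigma\{x_0-g(z_0)\}^2$ is continuous in $\Sigma\in\mathcal K$. Therefore
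$$
\operatorname{Reg}(g)/n\to\mathbb E\{\phi_0\cdot z_0-g(z_0)\}^2=\delta(\mu)+\mathbb E\{\mathbb E(x_0|x_{<0})-g(z_0)\}^2, \tag{S.9}
$$
where the expectations refer to the stationary process built from $\mu$. The last term has infimum zero over $\mathcal G$, by martingale convergence and the density of bounded continuous functions in $L^2$. With (S.7), this proves the first inequality.

For the second, let $p_\Sigma$ be the density of $(x_{-1},\dots,x_{-m})$ under $\mathcal N(0,\Sigma)$. Let $\phi^m(\Sigma)$ be the best linear forecast coefficients from $m$ predecessors. For a law $\nu$ on $\mathcal K$, the smallest $\nu$-average MSE of a rule of order $m$ is
$$
\beta_m(\nu)=\int\Sigma_{00}\,d\nu-\int_{\mathbb R^m}\frac{\big\{\int(\phi^m(\Sigma)\cdot y)\,p_\Sigma(y)\,d\nu\big\}^2}{\int p_\Sigma(y)\,d\nu}\,dy .
$$
The last integrand is weakly continuous in $\nu$, and it is at most $C_m|y|^2e^{-|y|^2/(2\Lambda)}$. So $\beta_m$ is weakly continuous.

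For a Gaussian series every term of the regret is non-negative. Dropping the first $m$ terms, we obtain
$$
\liminf\frac{\operatorname{Reg}(g_k)}n\ge\beta_m(\mu)-\int\sigma^2\,d\mu\ge\delta(\mu). \qquad ∎
$$

### Proof of Theorem 4.1

If $h(\mu)=0$, apply (S.8) and (S.9) to Gaussian series with limit law $\mu$. They give $\delta(\mu)\le(\Lambda+3)\varepsilon$ for every $\varepsilon>0$.

Conversely, suppose that $\delta(\mu)=0$. By stationarity, there is a Borel function $F$ such that $\phi_i\cdot z_i=F(z_i)$ almost surely for all $i$.

**Step 1: the remote past determines all coefficients.** Fix $i$, $j\ge1$ and $t\le i-j$. Given $\Sigma$ and $x_{<t}$, the vector $(x_{i-1},\dots,x_t)$ is Gaussian with covariance at least $\kappa I$. In particular, it has a positive density. By Fubini's theorem, almost surely, for Lebesgue-almost every $y\in\mathbb R^{i-t}$,
$$
F(y,z_t)=\sum_{l\le i-t}\phi_{il}y_l+\sum_{l>i-t}\phi_{il}x_{i-l}.
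$$
Multiply by $y_j$ and integrate against the standard Gaussian measure $\gamma$ on $\mathbb R^{i-t}$. We get
$$
\phi_{ij}=\int y_jF(y,z_t)\,\gamma(dy).
$$
So $\phi_{ij}$ is a function of $x_{<t}$ for every $t\le i-j$. It follows that the entire sequence $(\phi_i)_{i\in\mathbb Z}$ is almost surely a function of $x_{<t}$, for every $t$.

**Step 2: the past carries little information about a long future.** Let $\mathsf h_l$ be the conditional differential entropy of $x_0$ given $x_{-l},\dots,x_{-1}$. This sequence is non-increasing, and $\mathsf h_0\le\frac12\log(2\pi eC_0)$. Conditioning further on $\Sigma$ shows that $\mathsf h_l\ge\frac12\log(2\pi e\kappa)$. Let $\mathsf h_\infty$ be its limit.

By the chain rule and stationarity, the mutual information satisfies
$$
I(x_{-N}^{-1};x_0^{m-1})=\sum_{l=0}^{m-1}(\mathsf h_l-\mathsf h_{l+N}).
$$
Letting $N\to\infty$ gives
$$
I(x_{<0};x_0^{m-1})=\sum_{l=0}^{m-1}(\mathsf h_l-\mathsf h_\infty)=o(m). \tag{S.10}
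$$

**Step 3: the entropy vanishes.** Let $\mathsf Q$ take finitely many values, and put $a_i=\mathsf Q(\phi_i)$. By Step 1, $a_i$ is a function of $x_{<i}$. So for every $\varepsilon>0$ there is an $l$ such that $a_i$ can be recovered from $x_{i-l}^{i-1}$ with error probability at most $\varepsilon$. Applying Fano's inequality for each $l\le i<m$, and then letting $\varepsilon\to0$, we get
$$
H(a_0^{m-1}|x_0^{m-1})=o(m).
$$
Step 1 also shows that $a_0^{m-1}$ is a function of $x_{<0}$. By data processing and (S.10),
$$
H(a_0^{m-1})=H(a_0^{m-1}|x_0^{m-1})+I(a_0^{m-1};x_0^{m-1})\le o(m)+I(x_{<0};x_0^{m-1})=o(m).
$$
Hence $h(\mu)=0$. ∎

### Proof of Theorem 4.3

Let $\mu$ be the limit law of a sequence from $\mathcal C$, and fix $n$. Consider the closed set of $\Sigma\in\mathcal K$ whose submatrix on $\{1,\dots,n\}$ lies in the closure of $\mathcal C_n$. By heredity, the $k$-th empirical distribution gives this set mass at least $1-n/n_k$. So it has $\mu$-measure one.

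By Fatou's lemma, the Gaussian regret of a fixed forecast is lower semicontinuous in the covariance matrix. Its supremum over $\mathcal C_n$ is therefore at least its $\mu$-average.

Under $\mu$, any forecast of $x_i$ from $x_1,\dots,x_{i-1}$ has MSE at least
$$
\mathbb E\{x_i-\mathbb E(x_i|x_{<i})\}^2=\int\sigma^2\,d\mu+\delta(\mu).
$$
By (2.2), the benchmark MSE at time $i$ exceeds $\sigma^2(T^i\Sigma)$ by at most $Ci^{1-2\tau}$, which is summable. Thus
$$
R_n\ge n\,\delta(\mu)-C .
$$

For the upper bound, take any sequence from $\mathcal C$ along which the average regret of $U$ tends to its worst-case upper limit. Pass to a subsequence with a limit law $\mu$. Theorem 4.2(ii) bounds that upper limit by $\delta(\mu)$. The two bounds together prove the formula for the limit.

The equivalence of (a) and (b) now follows from Theorem 4.1. The same subsequence argument with Theorem 4.2(i) shows that (a) implies (c). Applying (c) to Gaussian series gives (b). ∎

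### Proof of Theorem 5.2

Relabel time so that the date $n+1$ becomes $0$. For $\theta,\theta'\in\mathcal X$ put
$$
\mathcal L_l(\theta)=\frac1l\sum_{i=-l}^{-1}(x_i-\theta_i\cdot z_i)^2,\qquad D_l(\theta,\theta')=\frac1l\sum_{i=-l}^{-1}|\theta_i-\theta_i'|^2 .
$$

**Step 1: a uniform law of large numbers.** This step is in the spirit of the mean width theorem of McGoff and Nobel (2020). We show that
$$
\mathbb E\sup_{\theta\in\mathcal X}|\mathcal L_l(\theta)-\mathbb E\mathcal L_l(\theta)|\le\omega_l,\qquad\omega_l\to0,
$$
uniformly over the class and over $n\ge l$.

Replace each $x_i$ by $[\mathbb E(x_i|\xi_{i-b},\dots,\xi_i)]_B$, and drop the lags beyond $b$. By Assumption 5.1 and the definition of $\mathbb B$, the expected supremum of the resulting change in $\mathcal L_l$ is arbitrarily small when $b$ and $B$ are large.

The modified loss is an average of bounded $2b$-dependent variables, and it is Lipschitz in $\theta$ for the distance $\max_{-l\le i<0}|\theta_i-\theta_i'|$. A distal system has zero topological entropy, by Parry (1968) and the variational principle. So for each fixed radius, $\mathcal X$ has a net of size $e^{o(l)}$ in this distance. Apply Hoeffding's inequality within each residue class modulo $2b+1$, and take a union bound over the net. This proves the claim.

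**Step 2: the estimator.** Choose $l_1<l_2<\cdots$ with $\omega_{l_k}\le8^{-k}$. Fix $\varepsilon>0$ and $k_0$. Distality gives $\liminf_lD_l(\theta,\theta')>0$ whenever $\theta\ne\theta'$. By compactness of $\mathcal X^2$, there is then a $k_1$ such that
$$
\kappa D_{l_k}(\theta,\theta')\le6\cdot2^{-k}\ \text{ for all }k_0\le k\le k_1\quad\Longrightarrow\quad|\theta_0-\theta_0'|<\varepsilon. \tag{S.11}
$$
Let $\widehat\theta$ be a measurably chosen element of $\mathcal X$ with
$$
\mathcal L_{l_k}(\widehat\theta)\le\min_{\mathcal X}\mathcal L_{l_k}+3\cdot2^{-k},\qquad k_0\le k\le k_1. \tag{S.12}
$$
If there is none, let $\widehat\theta$ be a fixed element of $\mathcal X$.

**Step 3: consistency.** Let $\theta^*$ attain the infimum in (5.1) for $l=l_{k_1}$. By orthogonality and Assumption 2.1, as $n\to\infty$, uniformly in $\theta\in\mathcal X$ and $l\le l_{k_1}$,
$$
\mathbb E\mathcal L_l(\theta)-\mathbb E\mathcal L_l(\theta^*)\ge\kappa D_l(\theta,\theta^*)-o(1).
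$$
By Markov's inequality, with probability at least $1-2\cdot4^{-k_0}$, the deviation in Step 1 is at most $2^{-k}$ at every scale $l_k$, $k_0\le k\le k_1$.

On this event and for large $n$, the path $\theta^*$ satisfies (S.12), and so $\widehat\theta$ does too. It follows that $\kappa D_{l_k}(\widehat\theta,\theta^*)\le6\cdot2^{-k}$ for all these $k$. By (S.11), $|\widehat\theta_0-\phi_0|\le\varepsilon+o(1)$.

Now let $\varepsilon\to0$ and $k_0\to\infty$ sufficiently slowly with $n$. Then $|\widehat\theta_0-\phi_0|\to0$ in probability, uniformly over the class. The forecast $\widetilde x_0=\widehat\theta_0\cdot z_0$ satisfies
$$
|\widetilde x_0-\widehat x_0|\le\sum_{j\ge1}\min\big\{|\widehat\theta_0-\phi_0|,\ 2A(1+j)^{-\tau}\big\}\,|x_{-j}| .
$$
Since $q>2$, Hölder's inequality and dominated convergence show that the right side tends to zero in $L^2$. ∎
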